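\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ep}{\varepsilon}
\newcommand{\RR}{\mathrm R}
\newcommand{\HH}{\mathrm H}
\newcommand{\II}{\mathrm{I\!I}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\mass}{\mathfrak m^{(p)}_\Lambda}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Per}{Per}

\begin{document}

\title[A sharp horizon inequality]{A sharp horizon inequality and a quantitative positive mass theorem for a positive cosmological constant}
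\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a compact orientable three-manifold with boundary and with scalar curvature at least $2\Lambda>0$. We prove a sharp inequality involving only boundary integrals of its $p$-Green's function, $1<p<3$. No further topological assumption is made, and the best constant is determined on every $M$. For $p=2$ we obtain a lower bound for the $L^2$-norm of the Poisson kernel which is attained only by the de Sitter hemisphere. We use the inequality to improve the positive mass theorems of Agostiniani, Borghini and Mazzieri. The nonnegativity of their $p$-harmonic masses becomes a quantitative lower bound, boundaries of any genus are admitted, and the boundary need not be minimal.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

\subsection{The state of the art}

Throughout, $(M,g)$ is a smooth, compact, connected, orientable Riemannian three-manifold with nonempty boundary. We write $\RR$ for its scalar curvature and $\HH$ for the mean curvature of $\pa M$ with respect to the outer normal. Viewed as a time-symmetric initial data set with cosmological constant $\Lambda>0$, it satisfies the Dominant Energy Condition when $\RR\ge2\Lambda$. The model is the round hemisphere of radius $R_\Lambda=\sqrt{3/\Lambda}$. Its boundary, the cosmological horizon, has area $12\pi/\Lambda$.

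By analogy with the Positive Mass Theorem \cite{SY}, Min-Oo conjectured that the hemisphere is characterized by the bound $\RR\geq2\Lambda$ and the geometry of its boundary. This is true in the round conformal class \cite{HW1}, under a Ricci bound \cite{HW2}, and under an isoperimetric hypothesis \cite{E}. Brendle, Marques and Neves \cite{BMN} showed that it is false in general. Even the bound $|\pa M|\le12\pi/\Lambda$ for minimal boundaries fails, since the Clifford torus has area $6\pi^2/\Lambda$.

Agostiniani, Borghini and Mazzieri \cite{ABM} recently found a mass that does single out the hemisphere. Fix
\[
1<p<3,\qquad k=\frac{3-p}{p-1},
\]
and, for an interior point $x$, let $u=u_x$ be the $p$-Green's function:
\begin{equation}\label{green}
\Delta_pu=-4\pi\delta_x\quad\text{in }M,\qquad u=0\quad\text{on }\pa M.
\end{equation}
After a change of variable, their \emph{Polarized $p$-harmonic Mass} reads
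\begin{equation}\label{mass}
\begin{split}
\mass(M,g,x)={}&\int_0^\infty\psi(t)\big(4\pi-\Lambda\Per\{u>t\}\big)\,dt\\
&-\psi(0)\int_{\pa M}\HH|\na u|\,d\sigma+\phi(0)\int_{\pa M}|\na u|^2\,d\sigma .
\end{split}
\end{equation}
The weights $\psi,\phi$ depend only on $p$ and $\Lambda$. They are built from hypergeometric functions and are recalled in Section~\ref{sec:pol}. The \emph{$p$-harmonic Total Mass} $\mass(M,g)$ is the infimum of \eqref{mass} over $x$.

\begin{theorem}[{\cite[Theorems 1.3 and 1.4]{ABM}}]\label{thm:ABM}
Suppose that $\RR\ge2\Lambda>0$, that $\pa M$ is connected and that $H_2(M,\pa M;\mathbb Z)=0$. Then $\mass(M,g,x)\ge0$, with equality only for the hemisphere with $x$ at its north pole. If in addition $\pa M$ is minimal, then $\mass(M,g)=0$ only for the hemisphere.
\end{theorem}

The hypotheses force $\pa M$ to be a sphere, so they exclude the solid Clifford torus. Moreover, \eqref{mass} involves the areas of all the level sets of $u$. We show that the boundary integrals in \eqref{mass} obey a sharp inequality by themselves, in any topology, and that the mass controls the resulting area deficit.

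\subsection{Measuring the horizon from a pole}

The total flux $\int_{\pa M}|\na u|^{p-1}d\sigma$ equals $4\pi$. The first of the following quantities measures the area over which this flux is spread.

\begin{definition}
The \emph{effective area} and the \emph{effective mean curvature} of $\pa M$ seen from $x$ are
\[
\cA_p(x)=4\pi\left(\frac1{4\pi}\int_{\pa M}|\na u|^2d\sigma\right)^{-1/k},
\qquad
\cH_p(x)=\frac{\int_{\pa M}\HH|\na u|\,d\sigma}{\big(16\pi\int_{\pa M}|\na u|^2d\sigma\big)^{1/2}}.
\]
\end{definition}

By H\"older's inequality, $\cA_p(x)\le|\pa M|$, with equality exactly when $|\na u|$ is constant on $\pa M$. For $p=2$ we have $\cA_2(x)=\|P_x\|_{L^2(\pa M)}^{-2}$, where $P_x=|\na u|/4\pi$ is the Poisson kernel.

Topology enters through one integer.

\begin{definition}
Let $n(M)-1$ be the largest number of disjoint embedded two-spheres in the interior of $M$ such that every component of the complement of their union meets $\pa M$.
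\end{definition}

Each sphere in such a family is crossed exactly once by an arc that has its endpoints on $\pa M$ and misses the other spheres. The spheres are therefore independent in $H_2(M)$, and $1\le n(M)\le1+b_2(M)$.

The hypotheses of Theorem~\ref{thm:ABM} imply orientability and $H_2(M)=0$, hence $n(M)=1$. The class $n(M)=1$ is much larger. It contains all irreducible manifolds, such as handlebodies, knot exteriors and $T^2\times[0,1]$, and all manifolds with connected boundary in which every sphere separates.

We write $s_\pm=\max\{\pm s,0\}$.

\begin{theorem}[Horizon Inequality]\label{thm:A}
Suppose that $\RR\ge2\Lambda>0$. For every $1<p<3$ and every interior point $x$,
\begin{equation}\label{main}
\frac{\Lambda}{12\pi}\,\cA_p(x)+\big(\cH_p(x)\big)_+^2\le n(M).
\end{equation}
Equality holds if and only if $(M,g)$ is a geodesic ball with center $x$ and radius at most $\pi R_\Lambda/2$ in the round sphere of radius $R_\Lambda$. In particular,
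\[
\cA_p(x)\le n(M)\,\frac{12\pi}{\Lambda},
\]
with equality only for the hemisphere with $x$ at its north pole.
\end{theorem}

The constant cannot be lowered on any manifold.

\begin{theorem}[Optimality in Every Topology]\label{thm:opt}
For every $M$, every $\Lambda>0$ and every $1<p<3$, the supremum of $\cA_p(x)$, over all poles and all metrics on $M$ with $\RR\ge2\Lambda$, equals $12\pi\, n(M)/\Lambda$.
\end{theorem}

Since $\cA_p(x)=|\pa M|$ when the flux is uniform, Theorem~\ref{thm:A} contains a valid form of Min-Oo's statement. It requires no condition on the curvatures of $\pa M$.

\begin{corollary}[Min-Oo-type Rigidity]
Suppose that $n(M)=1$, $\RR\ge2\Lambda>0$ and $|\pa M|\ge12\pi/\Lambda$. If $|\na u_x|$ is constant on $\pa M$ for one pole $x$ and one exponent $p$, then $(M,g)$ is the hemisphere of radius $R_\Lambda$.
\end{corollary}

\subsection{Quantitative positive mass theorems}

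The next two results contain Theorem~\ref{thm:ABM}. They have weaker hypotheses and stronger conclusions.

\begin{theorem}[Quantitative Positive Mass Theorem for the Polarized Mass]\label{thm:B}
For every $1<p<3$ there is $C_p>0$, depending only on $p$, with the following property. If $n(M)=1$ and $\RR\ge2\Lambda>0$, then at every interior point $x$
\begin{equation}\label{quant}
\mass(M,g,x)\ge C_p\,R_\Lambda\left[\left(\frac{12\pi}{\Lambda\,\cA_p(x)}\right)^{k/2}-1\right]^2 .
\end{equation}
Both sides are positive, except on the hemisphere with $x$ at its north pole, where both vanish.
\end{theorem}

\begin{theorem}[Quantitative Positive Mass Theorem for the Total Mass]\label{thm:C}
Suppose that $n(M)=1$ and $\RR\ge2\Lambda>0$. Then $\cA_p$ attains its maximum $\cA_p^*\le\min\{|\pa M|,12\pi/\Lambda\}$ at an interior point, and
\[
\mass(M,g)\ge C_p\,R_\Lambda\left[\left(\frac{12\pi}{\Lambda\,\cA_p^*}\right)^{k/2}-1\right]^2 .
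\]
In particular, $\mass(M,g)=0$ if and only if $(M,g)$ is the hemisphere of radius $R_\Lambda$.
\end{theorem}

When $|\pa M|<12\pi/\Lambda$, this gives a positive lower bound for the Total Mass in terms of the area of the boundary alone. That minimality should be removable from Theorem~\ref{thm:ABM} was announced, without proof, in \cite[Remark 6.3]{ABM}.

We do not determine the best $C_p$. The exponent $2$ cannot be raised (Remark~\ref{rem:exp}). At least for $p>2$, the topological hypothesis of Theorems~\ref{thm:B} and~\ref{thm:C} cannot simply be dropped (Remark~\ref{rem:neg}).

\subsection{The method and related work}

The use of the Gauss--Bonnet theorem on level sets goes back to Jezierski and Kijowski \cite{JK} and to Stern \cite{St}, who also exploited the fact that only spherical components matter. For Green's functions and capacitary potentials it was developed in \cite{MW1,MW2,AMO,AMMO,CCLT,Mi,HMT,BPP}. Proposition~\ref{prop:diff} below is a version of the differential inequality behind those works and \cite{ABM}. We include a proof because we need it in distributional form and in arbitrary topology.

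Under a positive scalar curvature bound, Munteanu and Wang \cite{MW2,MW3} proved parabolicity theorems for noncompact manifolds. Manea \cite{Ma} recently obtained sharp monotonicity formulas on closed manifolds, for the Green's function of a Schr\"odinger operator with connected level sets. His quantities, like those of \cite{ABM}, contain bulk integrals.

We do not linearize the differential inequality around the model. Since $\Lambda>0$, H\"older's inequality, used in \cite{MW1,CCLT} to bound the areas of level sets, has the right direction to eliminate the area term. What remains is a closed nonlinear inequality. For $n(M)=1$ it says that a certain rotationally symmetric metric has scalar curvature at least $2\Lambda$, and we study a truncation of the Hawking mass of that metric. Bray \cite{Br} treated the isoperimetric profile in a similar way.

\subsection{Organization of the paper}

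Section~\ref{sec:diff} establishes the differential inequality. Theorems~\ref{thm:A}, \ref{thm:B}, \ref{thm:C} and~\ref{thm:opt} are proved in Sections~\ref{sec:hor}, \ref{sec:pol}, \ref{sec:tot} and~\ref{sec:opt}, respectively. Appendix~\ref{app} lists the classical facts (P1)--(P4) on $p$-harmonic functions that we use.

The quantities $\Lambda\cA_p$, $\cH_p$ and $\mass/R_\Lambda$ are scale invariant. \emph{From now on we assume $\Lambda=3$}, so that $R_\Lambda=1$ and $\RR\ge6$. We write $n=n(M)$.

\section{A differential inequality for $p$-Green's functions}\label{sec:diff}

For $t\ge0$, let $\Sigma_t=\{u=t\}\cap\{\na u\ne0\}$. Let $\HH$ and $\mathring\II$ be its mean curvature and trace-free second fundamental form with respect to $-\na u/|\na u|$. We set
\[
\langle f\rangle=\frac1{4\pi}\int_{\Sigma_t}f\,d\sigma,\qquad
a=\langle1\rangle,\qquad W=\langle|\na u|^2\rangle,\qquad B=\langle\HH|\na u|\rangle .
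\]
By the Hopf lemma, $\Sigma_0=\pa M$, and $a,W,B$ are smooth near $t=0$.

Test \eqref{green} with functions of $u$ that are constant near the pole. The coarea formula gives $\langle|\na u|^{p-1}\rangle=1$ for a.e.\ $t$. H\"older's inequality $1\le W^{(p-1)/2}a^{(3-p)/2}$ then yields
\begin{equation}\label{holder}
a\ge W^{-1/k}\qquad\text{for a.e.\ }t.
\end{equation}
By (P3), $|\na u|=(1+o(1))(kt)^{(k+1)/k}$ on $\Sigma_t$ as $t\to\infty$. Combining this with $\langle|\na u|^{p-1}\rangle=1$ and $(p-1)(k+1)=2$, we obtain
\begin{equation}\label{pole}
W=(1+o(1))(kt)^2,\qquad a=(1+o(1))(kt)^{-2/k}\qquad\text{as }t\to\infty .
\end{equation}

\begin{proposition}\label{prop:diff}
In the sense of distributions on $(0,\infty)$,
\begin{equation}\label{diff}
W'=kB,\qquad B'+n\ge\Big\langle\frac{\RR}2+\frac{|\mathring\II|^2}2+\frac{2k+1}4\,\HH^2\Big\rangle ,
\end{equation}
and all the level set integrals involved are locally integrable in $t$.
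\end{proposition}

\begin{proof}
Fix $T>0$ and a small ball $B_r(x)$ on whose closure $u>T$. Put $D=M\setminus B_r(x)$, and let $v=v_\ep$ solve
\begin{equation}\label{reg}
\dv\big((|\na v|^2+\ep^2)^{(p-2)/2}\na v\big)=0\quad\text{in }D,\qquad v=u\quad\text{on }\pa D .
\end{equation}
By (P2), $v$ is smooth in the interior of $D$. As $\ep\to0$, it converges to $u$ in $C^1(D)$, and smoothly near every interior point where $\na u\ne0$.

\smallskip
\emph{Step 1: $\chi(\{v=t\})\le2n$ for every regular value $t\in(0,T)$.}
By the maximum principle, $\{v>t\}\cup B_r(x)$ is connected, and every component of $\{v<t\}$ meets $\pa M$. Let $S_0,\dots,S_l$ be the spherical components of $\{v=t\}$, if there are any. Every point outside $S_1\cup\dots\cup S_l$ can be joined to $\pa M$ without crossing these spheres, because a path can leave $\{v>t\}\cup B_r(x)$ through $S_0$. Hence $l\le n-1$. The other components are closed and orientable, so they have $\chi\le0$.

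\smallskip
\emph{Step 2: pointwise identities.}
Put $N=|\na v|$ and work on $\{N>0\}$. Let $\nu=-\na v/N$. Until we pass to the limit, $\HH=\dv\nu$ and $\II$ refer to the level sets of $v$. Define
\[
P=2+(p-2)\frac{N^2}{N^2+\ep^2},\qquad Y=\na N+(\Delta v)\,\nu .
\]
The function $P$ lies between $2$ and $p$. With $v_{\nu\nu}=\na^2v(\nu,\nu)$, equation \eqref{reg} says that $\Delta v=(2-P)v_{\nu\nu}$, and so $\HH N=v_{\nu\nu}-\Delta v=(P-1)v_{\nu\nu}$. Writing $\na^\top$ for the tangential gradient, we find
\begin{gather}
\dv(N\na v)=\frac{3-P}{P-1}\,\HH N^2,\label{first}\\
g(Y,\na v)=\HH N^2,\qquad g(Y,\na N)=|\na^\top N|^2+(P-1)v_{\nu\nu}^2\ge0 .\label{Ysign}
\end{gather}
Bochner's formula gives
\[
\dv Y=\frac{|\na^2v|^2-|\na N|^2}{N}+N\Ric(\nu,\nu)+\HH\,\Delta v .
\]
We have $|\na^2v|^2-|\na N|^2=N^2|\II|^2+|\na^\top N|^2$. If $K$ is the Gauss curvature of the level sets, the Gauss equation reads $\Ric(\nu,\nu)=\RR/2-K+\HH^2/4-|\mathring\II|^2/2$. Therefore
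\begin{align}
\frac{\dv Y}N&=\frac{|\na^\top N|^2}{N^2}+|\mathring\II|^2+\frac{3-P}{2(P-1)}\HH^2+\Ric(\nu,\nu)\label{div1}\\
&=\frac{|\na^\top N|^2}{N^2}+\frac{|\mathring\II|^2}2+\frac{5-P}{4(P-1)}\HH^2+\frac\RR2-K .\label{div2}
\end{align}

\smallskip
\emph{Step 3: integration.}
Let $0\le\varphi\in C_c^\infty(0,T)$, so that $\varphi(v)$ has compact support in the interior of $D$. Let $\eta$ be smooth and nondecreasing, with $\eta=0$ near $0$ and $\eta=1$ on $[1,\infty)$. Apply the divergence theorem to $\varphi(v)\eta(N/\delta)Y$. By \eqref{Ysign},
\[
\int\varphi(v)\,\eta(N/\delta)\dv Y\le-\int\varphi'(v)\,\eta(N/\delta)\,\HH N^2 .
\]
Here and below, volume integrals are taken over $\{N>0\}$.

For fixed $\ep$, the function $\HH N^2$ is locally bounded. Since $P<3$, formula \eqref{div1} gives $\dv Y\ge-CN$. We can thus let $\delta\to0$ by Fatou's lemma, which also shows that $\varphi(v)\dv Y$ is integrable. Now use \eqref{div2}, the coarea formula, Sard's theorem, the Gauss--Bonnet theorem and Step~1. We obtain
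\begin{equation}\label{epsineq}
\int\varphi(v)N\Big(\frac\RR2+\frac{|\mathring\II|^2}2+\frac{5-P}{4(P-1)}\HH^2\Big)\le4\pi n\int_0^T\varphi\,dt-\int\varphi'(v)\,\HH N^2 .
\end{equation}
The field $N\na v$ is of class $C^1$, and its divergence vanishes where $N=0$. Hence \eqref{first} gives
\begin{equation}\label{epsid}
-\int\varphi'(v)N^3=\int\varphi(v)\,\frac{3-P}{P-1}\,\HH N^2 .
\end{equation}

\smallskip
\emph{Step 4: the limit $\ep\to0$.}
The coefficient of $\HH^2$ in \eqref{epsineq} is at least $1/4$. Take $\varphi=\zeta^2$ and use
\[
2|\zeta\zeta'\HH|N^2\le\tfrac18\zeta^2N\HH^2+8(\zeta')^2N^3 .
\]
It follows that $\int_LN\HH^2$ stays bounded as $\ep\to0$, on every set $L=\{t_1\le u\le t_2\}$ with $0<t_1<t_2<T$.

Extend $\HH N^2$ by zero where $N=0$. It is then bounded in $L^2(L)$. On $L\cap\{\na u\ne0\}$ it converges pointwise, hence in $L^1$, to the corresponding quantity for $u$. On $L\cap\{\na u=0\}$ it tends to zero in $L^2$, because $N\to0$ uniformly there. Also, $P\to p$ on $\{\na u\neq0\}$.

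We can therefore pass to the limit in \eqref{epsid} and on the right of \eqref{epsineq}. On the left of \eqref{epsineq} we apply Fatou's lemma on $\{\na u\ne0\}$. Since $(5-p)/(p-1)=2k+1$ and $T$ is arbitrary, the coarea formula gives \eqref{diff}.
\end{proof}

By \eqref{diff}, $B+nt$ agrees a.e.\ with a nondecreasing function. From now on, $B$ denotes the right-continuous representative, which has locally bounded variation, and $W$ denotes the locally Lipschitz one. Their values near $t=0$ are unchanged.

\section{A monotonicity formula and the Horizon Inequality}\label{sec:hor}

In this section we turn \eqref{diff} into a closed system and integrate it. Let $(t_*,\infty)$, with $t_*\ge0$, be the largest open half-line on which $W>0$. It exists by \eqref{pole}. On it we define
\[
z=\sqrt W,\qquad\rho=z^{-1/k},\qquad h=\frac B{2z},\qquad
E=3(a-\rho^2)+\frac12\big\langle\RR-6+|\mathring\II|^2\big\rangle .
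\]
By \eqref{holder}, both summands of $E$ are nonnegative a.e. The first relation in \eqref{diff} gives
\begin{equation}\label{zrho}
z'=kh,\qquad\rho'=-\rho h/z .
\end{equation}
Thus $dB=2kh^2dt+2z\,dh$ as measures. The Cauchy--Schwarz inequality gives $\langle\HH^2\rangle\ge B^2/W=4h^2$. Hence the second relation in \eqref{diff} implies
\begin{equation}\label{closed}
2z\,dh\ge\big(3\rho^2+h^2-n+E\big)\,dt .
\end{equation}

\begin{remark}
Put $ds=-\rho^{k+1}dt$, so that $d\rho/ds=h$. Where $\rho$ is smooth, the metric $ds^2+\rho^2g_{\mathbb S^2}$ has scalar curvature $2\rho^{-2}(1-h^2+2zh')$. For $n=1$, inequality \eqref{closed} says that this is at least $6$. The Hawking mass of such a metric is nondecreasing in $s$ where $h\geq0$, but it may decrease where $h<0$. This explains the truncation below.
\end{remark}

\begin{theorem}[Monotonicity Formula]\label{thm:mono}
We have $W>0$ on $[0,\infty)$. The function
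\[
\cM=\frac\rho2\big(n-\rho^2-h_+^2\big)
\]
is nonnegative on $[0,\infty)$ and satisfies
\begin{equation}\label{mono}
d\cM\le\Big(\frac{h_-}z\,\cM-\frac{\rho^3h_-}z-\frac{\rho\,h_+E}{2z}\Big)dt .
\end{equation}
In particular, $\cM(t)\exp\big(-\int_0^th_-/z\big)$ is nonincreasing.
\end{theorem}

\begin{proof}
We first work on $(t_*,\infty)$. By \eqref{closed}, the singular part of $dh$ is nonnegative. The function $s\mapsto s_+^2$ is $C^1$ and nondecreasing. The chain rule for functions of bounded variation therefore gives
\[
d(h_+^2)\ge\frac{h_+}z\big(3\rho^2+h_+^2-n+E\big)dt .
\]
Using \eqref{zrho}, $h=h_+-h_-$ and $h_+h_-=0$, we get
\[
d\cM=-\frac{\rho h}{2z}\big(n-3\rho^2-h_+^2\big)dt-\frac\rho2\,d(h_+^2)
\le\Big(\frac{\rho h_-}{2z}(n-3\rho^2)-\frac{\rho\,h_+E}{2z}\Big)dt .
\]
Where $h_->0$ we have $\frac\rho2(n-3\rho^2)=\cM-\rho^3$. This proves \eqref{mono}.

Suppose that $\cM(t_0)=-m<0$ for some $t_0>t_*$. Since $\cM(t)\exp(-\int_{t_0}^th_-/z)$ is nonincreasing, $\cM\le-m$ on $[t_0,\infty)$. There we have
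\[
h_+^2\ge n-\rho^2+2m/\rho .
\]
By \eqref{pole}, $\rho\to0$ as $t\to\infty$. Hence $z'=kh\to+\infty$, which contradicts $z=(1+o(1))kt$.

So $\cM\ge0$ on $(t_*,\infty)$, and in particular $W=\rho^{-2k}\ge n^{-k}$ there. By continuity of $W$, we conclude that $t_*=0$ and $W(0)>0$. All the assertions extend to $t=0$, where $W$ and $B$ are smooth.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We have $\cA_p(x)=4\pi\rho(0)^2$ and $\cH_p(x)=h(0)$. Thus \eqref{main} is the inequality $\cM(0)\ge0$. For a ball of radius $s_0\le\pi/2$ in the unit sphere, with pole at the center, we have $n=1$, $\rho(0)=\sin s_0$ and $h(0)=\cos s_0$. So equality holds in that case.

Conversely, suppose that $\cM(0)=0$. By Theorem~\ref{thm:mono}, $\cM\equiv0$. Then \eqref{mono} gives $h_-=0$ and $h_+E=0$ a.e. Hence $h=\sqrt{n-\rho^2}$, and \eqref{closed} implies $z\,dh\ge\rho^2dt$. It follows that $h>0$ on $(0,\infty)$, and so $E=0$ a.e. Moreover $z'\to k\sqrt n$ as $t\to\infty$, so \eqref{pole} forces $n=1$.

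The vanishing of $E$ gives equality in \eqref{holder}. Thus, on almost every $\Sigma_t$,
\begin{equation}\label{rigid}
|\na u|=\rho(u)^{-k-1}\ge1,\qquad\RR=6,\qquad\mathring\II=0 .
\end{equation}
By the coarea formula and continuity, \eqref{rigid} holds on the whole open set $\{\na u\ne0\}$. The lower bound on $|\na u|$ shows that this set is also closed in $M\setminus\{x\}$. So $u$ is a proper submersion, and $M\setminus\{x\}$ is diffeomorphic to $[0,\infty)\times\pa M$. In particular, $\pa M$ is connected.

In the interior, set $s=\arcsin\rho(u)$. By \eqref{zrho} and \eqref{rigid}, $s$ is smooth and $|\na s|=1$. The equation for $u$ becomes $\dv(\na s/\sin^2s)=0$, so $\HH=2\cot s$. The level sets are umbilic, hence $g=ds^2+\sin^2s\,\gamma$ for a fixed metric $\gamma$ on $\pa M$. This metric has scalar curvature $6+2(K_\gamma-1)/\sin^2s$, so $K_\gamma=1$. Being connected and orientable, $(\pa M,\gamma)$ is the unit sphere. Since $s\to0$ at $x$, the manifold is the ball of radius $\arcsin\rho(0)\le\pi/2$ centered at $x$.

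Finally, $\cA_p(x)=4\pi n$ forces equality in \eqref{main}. Then $\rho(0)=1$, and the ball is a hemisphere.
\end{proof}

\section{A quantitative Positive Mass Theorem for the Polarized $p$-harmonic Mass}\label{sec:pol}

In this section $n=1$. We first recall the weights in \eqref{mass}. We then compare the function $z$ with its counterpart on the hemisphere.

\subsection{The structural coefficients}

Let $r(t)\in(0,1]$ be the area radius of the level $t$ of the Green's function of the unit hemisphere with pole at the north pole. Explicitly,
\[
t=\int_{r(t)}^1\frac{d\varrho}{\varrho^{k+1}\sqrt{1-\varrho^2}} .
\]
Set $z_0=r^{-k}$, $h_0=\sqrt{1-r^2}$ and $b=h_0/z_0$. Then
\begin{equation}\label{model}
z_0'=kh_0,\qquad z_0h_0'=r^2 .
\end{equation}
The variable used in \cite{ABM} is $\tau=-(p-1)\log t$. With $\alpha=tb/(p-1)$, \cite[Theorem 3.10]{ABM} provides functions $\lambda,\mu$ of $\tau\in\mathbb R$ such that
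\[
\dot\lambda=(2k+1)\alpha-\frac1{p-1}-k\mu,\qquad
\dot\mu+\dot\lambda\mu=(2k+1)\alpha^2-\frac{2\mu}{p-1}.
\]
As $\tau\to-\infty$, $\mu$ tends to $1/(3-p)$ and $e^{\lambda-\tau/(3-p)}$ tends to a positive constant. The weights in \eqref{mass} are
\[
\psi=\frac{(p-1)e^\lambda}t,\qquad\phi=\frac{(p-1)^2\mu e^\lambda}{t^2}.
\]
By \cite[Corollary 4.2]{ABM}, they have positive finite limits at $t=0$. These limits are the constants multiplying the boundary integrals in \cite[Definition 5.1]{ABM}. As $e^\lambda|d\tau|=\psi\,dt$, that definition is exactly \eqref{mass}.

Since $d\tau/dt=-(p-1)/t$, the equations for $\lambda$ and $\mu$ become
\begin{equation}\label{weights}
\psi'=k\phi-(2k+1)b\psi,\qquad\phi'=-(2k+1)b^2\psi .
\end{equation}
Moreover, $\psi=O(t^{-1-1/k})$ and $\phi=O(t^{-2-1/k})$ as $t\to\infty$.

\subsection{Comparison with the model}

Put
\[
y=z/z_0,\qquad\omega=yh_0-h .
\]
By \eqref{zrho} and \eqref{model}, $y'=-k\omega/z_0$. By Theorem~\ref{thm:A},
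\begin{equation}\label{y0}
y(0)=\big(4\pi/\cA_p(x)\big)^{k/2}\ge1 .
\end{equation}
The next lemma is the monotonicity computation of \cite{ABM}, with one of its square terms retained.

\begin{lemma}\label{lem:square}
We have $\displaystyle\mass(M,g,x)\ge4\pi(2k+1)\int_0^\infty\psi\,\omega^2\,dt$.
\end{lemma}

\begin{proof}
Let
\[
Q(t)=\int_t^\infty\psi\,(1-3a)-\psi(t)B(t)+\phi(t)W(t).
\]
The coarea formula gives $\Per\{u>t\}=4\pi a(t)$ for a.e.\ $t$. Hence $\mass(M,g,x)=4\pi Q(0)$. By \eqref{weights}, \eqref{diff} and $\langle\HH^2\rangle\ge4h^2$,
\begin{align*}
-dQ&=\psi\big(dB+(1-3a)dt\big)+(2k+1)\psi\,(b^2W-bB)\,dt\\
&\ge(2k+1)\psi\,(h^2-2bzh+b^2z^2)\,dt=(2k+1)\psi\,\omega^2dt .
\end{align*}
Theorem~\ref{thm:mono} gives $h\le1$, so $B\le2z$. By \eqref{pole} and the decay of the weights, $\liminf_{t\to\infty}Q(t)\ge0$. Integration over $(0,\infty)$ completes the proof.
\end{proof}

Lemma~\ref{lem:square} controls only the derivative of $y$, so by itself it does not prevent $y$ from being close to a constant larger than $1$. The nonlinear inequality \eqref{closed} rules this out.

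\begin{lemma}\label{lem:anchor}
There are $T,C>0$, depending only on $p$, such that
\[
y(0)-1\le C\int_0^{T+1}|\omega|\,dt .
\]
\end{lemma}

\begin{proof}
Choose $T>0$ with $6(1+1/k)\,r(T)^2\le1$, and let $I=[T,T+1]$. Since $|y'|\le k|\omega|$, it suffices to prove that
\begin{equation}\label{anchor}
\min_Iy-1\le C\int_I|\omega|\,dt .
\end{equation}
We may assume that $y\ge1$ on $I$.

From $z_0\omega=zh_0-z_0h$, together with \eqref{zrho} and \eqref{model}, we get
\[
d(z_0\omega)=yr^2dt-z_0\,dh .
\]
In \eqref{closed}, substitute $z=yz_0$ and $\rho^2=r^2y^{-2/k}$, and use $h^2\ge y^2(1-r^2)-2yh_0\omega$. This gives
\[
d(z_0\omega)\le\Big(h_0\omega-\frac{y^2-1-3r^2(y^2-y^{-2/k})}{2y}\Big)dt .
\]
By convexity, $y^{-2/k}\ge1-(y^2-1)/k$, so $y^2-y^{-2/k}\le(1+1/k)(y^2-1)$. Since $r$ is decreasing, the numerator above is at least $(y^2-1)/2$ on $I$. Therefore
\[
d(z_0\omega)\le\Big(h_0\omega-\frac{y-1}4\Big)dt\qquad\text{on }I .
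\]
Fix a smooth $\eta\ge0$ with integral one, supported in the interior of $I$. Testing with $\eta$, we obtain
\[
\frac14\big(\min_Iy-1\big)\le\int_I(\eta h_0+\eta'z_0)\,\omega\,dt ,
\]
which implies \eqref{anchor}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
On $[0,T+1]$, the weight $\psi$ has a positive minimum that depends only on $p$. By \eqref{y0}, the two lemmas and the Cauchy--Schwarz inequality,
\[
(y(0)-1)^2\le C^2(T+1)\int_0^{T+1}\omega^2dt\le C_p^{-1}\,\mass(M,g,x).
\]
This is \eqref{quant}. By Theorem~\ref{thm:A}, $y(0)=1$ only for the hemisphere with $x$ at its north pole. In that case the function $Q$ is constant and tends to $0$ at infinity, so the mass vanishes.
\end{proof}

\section{A quantitative Positive Mass Theorem for the $p$-harmonic Total Mass}\label{sec:tot}

Thanks to Theorem~\ref{thm:B}, we only need to study how $\cA_p$ depends on the pole. The mean curvature of $\pa M$ plays no role in this. The next two lemmas are variants of \cite[Theorem 6.4 and Proposition 6.7]{ABM}, and they use no curvature bound.

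\begin{lemma}\label{lem:compact}
Let $x$ be an interior point and let $r_j\to0$. Let $v_j\ge0$ be $p$-harmonic on $M\setminus\overline{B_{r_j}(x)}$, with $v_j=0$ on $\pa M$ and $\int_{\pa M}|\na v_j|^{p-1}d\sigma=4\pi$. Then $v_j\to u_x$ in $C^1$ on compact subsets of $M\setminus\{x\}$. In particular, $\cA_p$ is continuous in the interior of $M$.
\end{lemma}

\begin{proof}
Fix an interior point $q\ne x$. By Harnack's inequality, the functions $v_j/v_j(q)$ are uniformly bounded on each small sphere about $x$, for $j$ large. By the maximum principle they are also bounded outside it.

By (P2), every subsequence has a further subsequence that converges in $C^1$ on compact subsets of $M\setminus\{x\}$. By (P3), the limit is $c\,u_x$, and $c>0$ because the limit equals $1$ at $q$. Comparing the fluxes through $\pa M$ gives $v_j(q)\to1/c$. This proves the first claim. For the second, take $v_j=u_{x_j}$ with $x_j\to x$.
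\end{proof}

\begin{lemma}\label{lem:proper}
There is $C=C(M,g,p)$ such that $\cA_p(x)\le C\,d(x,\pa M)^2$ for $x$ near $\pa M$.
\end{lemma}

\begin{proof}
Let $\ep=d(x,\pa M)$ and $t=\max_{\pa B_{\ep/2}(x)}u$. Then $u\le t$ outside $B_{\ep/2}(x)$, and $\int_{\{u\le t\}}|\na u|^p=4\pi t$ by the coarea formula. Test \eqref{green} with a standard cut-off function that equals $1$ on $B_{\ep/2}(x)$ and is supported in $B_\ep(x)$. By H\"older's inequality,
\[
4\pi\le C\,t^{(p-1)/p}\ep^{(3-p)/p},\qquad\text{that is,}\qquad t\ge c\,\ep^{-k}.
\]

The geometry of $(M,\ep^{-2}g)$ is bounded uniformly in $\ep$. Harnack chains of bounded length, and the minimum principle near $x$, give $u\ge c\,\ep^{-k}$ at all points of $B_{4\ep}(x)$ whose distance from $\pa M$ is at least $\ep/8$.

For $q\in\pa M\cap B_{2\ep}(x)$, take the interior ball of radius $\ep/4$ tangent to $\pa M$ at $q$. The Hopf barrier on its annulus of radii $\ep/8$ and $\ep/4$ gives $|\na u|(q)\ge c\,\ep^{-k-1}$. The set of such $q$ has area at least $c\,\ep^2$. Hence $\int_{\pa M}|\na u|^2d\sigma\ge c\,\ep^{-2k}$, which is the claim.
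\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By the two lemmas, $\cA_p$ attains its maximum at an interior point $x_*$. Theorem~\ref{thm:A} gives $\cA_p(x)\le\cA_p^*\le4\pi$ for all $x$. The right-hand side of \eqref{quant} is a decreasing function of $\cA_p(x)\in(0,4\pi]$, and the lower bound follows.

If $\mass(M,g)=0$, then $\cA_p(x_*)=4\pi$, and $(M,g)$ is the hemisphere by Theorem~\ref{thm:A}. The converse follows from Theorem~\ref{thm:B}.
\end{proof}

\begin{remark}\label{rem:exp}
On a fixed manifold, \eqref{mass} gives $\mass(M,g,x)\le C(1+y(0)^2)$. By Lemma~\ref{lem:proper}, $y(0)\to\infty$ as $x\to\pa M$. So the exponent $2$ in \eqref{quant} cannot be raised.
\end{remark}

\section{Optimality of the topological constant}\label{sec:opt}

We first treat the manifold $Z_n$ obtained from $\mathbb S^3$ by removing $n$ disjoint open balls. We use an explicit form of the connected sum construction of \cite{GL}. We then transplant the example into $M$.

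\begin{lemma}\label{lem:Z}
For every $n\ge1$, there are metrics on $Z_n$ with $\RR>6$ and totally geodesic boundary, and poles $x$, for which $\cA_p(x)$ is arbitrarily close to $4\pi n$.
\end{lemma}

\begin{proof}
For small $\delta>0$, let $\zeta$ be a cut-off function that equals $1$ on $[0,\delta/2]$ and vanishes near $\delta$. For small $m>0$, let $r_m$ be the least positive root of $1-r^2-2m/r$. The metric
\[
\frac{dr^2}{1-r^2-2m\zeta(r)/r}+r^2g_{\mathbb S^2},\qquad r_m\le r\le\delta ,
\]
has scalar curvature $6+4m\zeta'/r^2$. This exceeds $6-\delta$ if $m$ is small enough. The metric is round near $r=\delta$. Near $r=r_m$ it is a Schwarzschild--de Sitter metric, so its double across $\{r=r_m\}$ is a smooth neck.

Take $n$ equally spaced points on a great circle of the unit three-sphere. Join them by identical necks to the north poles of $n$ unit hemispheres. The result is diffeomorphic to $Z_n$. The rotation by $2\pi/n$ along the circle extends to an isometry that permutes the hemispheres cyclically. Choose $x$ on the orthogonal great circle, which is fixed by this rotation.

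By uniqueness of the Green's function, the flux through each boundary component is $4\pi/n$. Let $\delta\to0$, and apply Lemma~\ref{lem:compact} to $n^{1/(p-1)}u$ on each hemisphere. We find that $|\na u|\to n^{-1/(p-1)}$ uniformly on the boundary. Hence $W(0)\to n^{1-2/(p-1)}=n^{-k}$, that is, $\cA_p(x)\to4\pi n$. Rescaling by factors that tend to $1$, we achieve $\RR>6$.
\end{proof}

\begin{remark}\label{rem:neg}
In these examples, with $\delta$ small, fixed collars of the $n$ equators contribute at least $c\,n^{1-1/(p-1)}$ to $\int_M\psi(u)|\na u|=\int_0^\infty\psi\Per\{u>t\}\,dt$. The other terms in \eqref{mass} are bounded independently of $n$. So, for $2<p<3$ and $n$ large, the Polarized $p$-harmonic Mass is negative.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
The upper bound is Theorem~\ref{thm:A}. Fix a metric and a pole on $Z=Z_n$ as in Lemma~\ref{lem:Z}, with Green's function $u_Z$. It suffices to construct manifolds $M_\ep$, diffeomorphic to $M$ and with $\RR>6$, whose Green's functions satisfy
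\begin{equation}\label{goal}
\int_{\pa M_\ep}|\na u_\ep|^2d\sigma\longrightarrow\int_{\pa Z}|\na u_Z|^2d\sigma .
\end{equation}

\emph{Step 1: embedding $Z$.}
If $n=1$, embed $Z$ as an interior ball. Otherwise, take $n-1$ spheres as in the definition of $n(M)$. Thicken them, and join the thickened spheres into a connected set by $n-2$ solid tubes. This set is a boundary connected sum of $n-1$ copies of $Z_2$, hence a copy of $Z$. Removing thin tubes does not disconnect a three-manifold. So in both cases every component of $M\setminus Z$ meets $\pa M$.

\smallskip
\emph{Step 2: extending the metric.}
Let $V$ be $M$ with an open outer collar attached. No component of $V\setminus Z$ has compact closure. In this situation Gromov's relative $h$-principle \cite[Section 7.2]{EM} applies. It states that a formal solution of an open, diffeomorphism-invariant differential relation, which is a genuine solution near $Z$, can be replaced by a genuine solution on $V$ that agrees with it near $Z$.

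We apply this to the relation $\RR>6$ on two-jets of metrics. To get a formal solution, extend the metric of $Z$ to any metric $\hat g$ on $V$. At each point $q$, take the two-jet of $(1-f(q)\,d_{\hat g}(q,\cdot)^2)\,\hat g$, where $f\ge0$ is smooth, vanishes near $Z$, and is large enough where $\RR_{\hat g}\le6$. We obtain a metric $g$ on $V$ with $\RR>6$ that extends the metric of $Z$.

\smallskip
\emph{Step 3: moving the boundary to $\pa Z$.}
On each component $\Gamma_i$ of $\pa Z$, choose a point $q_i$. Let $\tau$ be the signed distance from $\Gamma_i$, positive outside $Z$, and let $(\xi,\tau)$ be Fermi coordinates centered at $q_i$. In a thin outer collar of $\Gamma_i$, consider the region $\{0<\tau<f_i\}$. Here $f_i$ is a function on $\Gamma_i$ that equals $|\xi|$ near $q_i$ and is smooth and positive elsewhere.

Inside $\{|(\xi,\tau)|<\ep\}$, shrink this region by rounding off the tip of the wedge $\{0<\tau<|\xi|\}$. For this we use one fixed smooth rotationally symmetric profile, disjoint from the axis, dilated by $\ep$. The closure of the resulting region is a smooth ball. It covers all of $\Gamma_i$ except a disc of radius at most $\ep$.

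By Step~1, we can join these $n$ balls to $\pa M$ by disjoint solid tubes in $M\setminus Z$. We take the tubes independent of $\ep$ and away from the points $q_i$. Each ball, with its tube, is a ball that meets $\pa M$ in a disc. Remove these sets from $M$, take the closure, and smooth the corners at the ends of the tubes.

We obtain a smooth domain $M_\ep$, diffeomorphic to $M$, with $Z\subset M_\ep\subset M$. It is independent of $\ep$ outside the coordinate balls of radius $\ep$ about the $q_i$. Let $d$ be the distance from $\{q_1,\dots,q_n\}$. Because the profile is fixed and the wedge is dilation invariant, the following hold uniformly in $\ep$:
\begin{enumerate}
\item[(a)] $V\setminus M_\ep$ fills a definite fraction of every small ball centered on $\pa M_\ep$;
\item[(b)] near each $q\in\pa M_\ep$, the boundary is uniformly smooth at the scale $d(q)$;
\item[(c)] $|\pa M_\ep\cap\{d\le s\}|\le Cs^2$ for all $s>0$.
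\end{enumerate}

\smallskip
\emph{Step 4: convergence.}
Let $u_\ep$ be the Green's function of $M_\ep$ with pole $x$. By (P3), it is bounded above by that of $(M,g)$. By (a) and (P4), there are $C,\gamma>0$, independent of $\ep$, such that
\begin{equation}\label{decay}
u_\ep\le C\operatorname{dist}(\cdot,\pa M_\ep)^\gamma
\end{equation}
outside a fixed small ball about $x$. In particular, $u_\ep\le C\ep^\gamma$ on $\pa Z$. By comparison,
\[
u_Z\le u_\ep\le u_Z+C\ep^\gamma\quad\text{on }Z,\qquad 0\le u_\ep\le C\ep^\gamma\quad\text{on }M_\ep\setminus Z .
\]
For each fixed small $s>0$, (P2) now shows that \eqref{goal} holds for the integrals restricted to $\{d>s\}$.

By (b), \eqref{decay} and the rescaled estimate (P2), we have $|\na u_\ep|\le Cd^{\gamma-1}$ on $\pa M_\ep$. Summing over dyadic shells and using (c), we get
\[
\int_{\pa M_\ep\cap\{d\le s\}}|\na u_\ep|^2d\sigma\le Cs^{2\gamma}.
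\]
Letting first $\ep\to0$ and then $s\to0$ proves \eqref{goal}.
\end{proof}

\appendix

\section{Classical properties of $p$-harmonic functions}\label{app}

The following facts are used above. Unless stated otherwise, constants depend only on $p$ and on local bounds for the metric and the boundary.

\medskip
\noindent\textbf{(P1) Comparison} \cite{To1,Tr,HKM}. The comparison principle holds for $p$-harmonic functions. Nonnegative $p$-harmonic functions satisfy Harnack's inequality, the strong minimum principle and the Hopf lemma.

\medskip
\noindent\textbf{(P2) Regularity} \cite{DB,To2,Li}. Bounded solutions of the equation in \eqref{reg}, with $0\le\ep\le1$, satisfy local $C^{1,\beta}$ estimates. These hold in the interior and up to smooth boundary portions with smooth Dirichlet data. The constants depend also on the supremum norm and on the data, but not on $\ep$. By Schauder theory, solutions are smooth where $|\na v|^2+\ep^2>0$, with uniform estimates where this quantity is bounded away from zero. Together with uniqueness for the Dirichlet problem, this gives the convergence $v_\ep\to u$ used in Section~\ref{sec:diff}.

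\medskip
\noindent\textbf{(P3) Isolated singularities} \cite{Se,KV,MRS}. Problem \eqref{green} has a positive solution. As $\varrho=d(x,\cdot)\to0$, it satisfies
\[
u=(1+o(1))\,\varrho^{-k}/k,\qquad|\na u|=(1+o(1))\,\varrho^{-k-1}.
\]
A nonnegative $p$-harmonic function on a punctured ball either extends $p$-harmonically, or has these asymptotics up to a positive factor.

One can therefore apply the comparison principle across the pole, after multiplying one of the two functions by $1+\delta$ and then letting $\delta\to0$. In particular, Green's functions increase with the domain, and every nonnegative $p$-harmonic function on $M\setminus\{x\}$ that vanishes on $\pa M$ is a multiple of $u_x$.

\medskip
\noindent\textbf{(P4) Boundary decay} \cite[Chapter 6]{HKM}. Suppose that the complement of a domain $\Omega$ fills at least a fraction $\theta>0$ of every ball of radius at most $r_0$ centered on $\pa\Omega$. Let $q\in\pa\Omega$, and let $v$ be bounded and $p$-harmonic in $\Omega\cap B_{r_0}(q)$, with $v=0$ on $\pa\Omega\cap B_{r_0}(q)$. Then
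\[
|v|\le C\,\big(d(q,\cdot)/r_0\big)^\gamma\sup|v| ,
\]
where $C,\gamma>0$ depend only on $p$, $\theta$ and local bounds for the metric.

\begin{thebibliography}{99}

\bibitem{ABM} V.~Agostiniani, S.~Borghini, L.~Mazzieri, \emph{Mass-type invariants in the presence of a cosmological constant}, arXiv:2603.01543.

\bibitem{AMMO} V.~Agostiniani, C.~Mantegazza, L.~Mazzieri, F.~Oronzio, \emph{Riemannian Penrose inequality via nonlinear potential theory}, arXiv:2205.11642.

\bibitem{AMO} V.~Agostiniani, L.~Mazzieri, F.~Oronzio, \emph{A Green's function proof of the positive mass theorem}, Comm. Math. Phys. 405 (2024), Paper 54.

\bibitem{BPP} L.~Benatti, A.~Pluda, M.~Pozzetta, \emph{Fine properties of nonlinear potentials and a unified perspective on monotonicity formulas}, preprint, 2024.

\bibitem{Br} H.~Bray, \emph{The Penrose inequality in general relativity and volume comparison theorems involving scalar curvature}, Ph.D. thesis, Stanford University, 1997.

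\bibitem{BMN} S.~Brendle, F.~C.~Marques, A.~Neves, \emph{Deformations of the hemisphere that increase scalar curvature}, Invent. Math. 185 (2011).

\bibitem{CCLT} P.-Y.~Chan, J.~Chu, M.-C.~Lee, T.-Y.~Tsang, \emph{Monotonicity of the $p$-Green functions}, arXiv:2202.13832.

\bibitem{DB} E.~DiBenedetto, \emph{$C^{1+\alpha}$ local regularity of weak solutions of degenerate elliptic equations}, Nonlinear Anal. 7 (1983).

\bibitem{E} M.~Eichmair, \emph{The size of isoperimetric surfaces in 3-manifolds and a rigidity result for the upper hemisphere}, Proc. Amer. Math. Soc. 137 (2009).

\bibitem{EM} Y.~Eliashberg, N.~Mishachev, \emph{Introduction to the $h$-principle}, Grad. Stud. Math. 48, Amer. Math. Soc., 2002.

\bibitem{GL} M.~Gromov, H.~B.~Lawson, \emph{The classification of simply connected manifolds of positive scalar curvature}, Ann. of Math. 111 (1980).

\bibitem{HW1} F.~Hang, X.~Wang, \emph{Rigidity and non-rigidity results on the sphere}, Comm. Anal. Geom. 14 (2006).

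\bibitem{HW2} F.~Hang, X.~Wang, \emph{Rigidity theorems for compact manifolds with boundary and positive Ricci curvature}, J. Geom. Anal. 19 (2009).

\bibitem{HKM} J.~Heinonen, T.~Kilpel\"ainen, O.~Martio, \emph{Nonlinear potential theory of degenerate elliptic equations}, Oxford University Press, 1993.

\bibitem{HMT} S.~Hirsch, P.~Miao, L.-F.~Tam, \emph{Monotone quantities of $p$-harmonic functions and their applications}, arXiv:2211.06939.

\bibitem{JK} J.~Jezierski, J.~Kijowski, \emph{Positivity of total energy in general relativity}, Phys. Rev. D 36 (1987).

\bibitem{KV} S.~Kichenassamy, L.~V\'eron, \emph{Singular solutions of the $p$-Laplace equation}, Math. Ann. 275 (1986).

\bibitem{Li} G.~M.~Lieberman, \emph{Boundary regularity for solutions of degenerate elliptic equations}, Nonlinear Anal. 12 (1988).

\bibitem{Ma} C.~Manea, \emph{Sharp monotonicity for closed three-manifolds with positive scalar curvature}, arXiv:2608.29853.

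\bibitem{MRS} L.~Mari, M.~Rigoli, A.~G.~Setti, \emph{On the $1/H$-flow by $p$-Laplace approximation: new estimates via fake distances under Ricci lower bounds}, Amer. J. Math. 144 (2022); corrigendum, 145 (2023).

\bibitem{Mi} P.~Miao, \emph{Mass, capacitary functions, and the mass-to-capacity ratio}, arXiv:2207.03467.

\bibitem{MW1} O.~Munteanu, J.~Wang, \emph{Comparison theorems for 3D manifolds with scalar curvature bound}, Int. Math. Res. Not. (2023).

\bibitem{MW2} O.~Munteanu, J.~Wang, \emph{Geometry of three-dimensional manifolds with positive scalar curvature}, arXiv:2201.05595.

\bibitem{MW3} O.~Munteanu, J.~Wang, \emph{Bottom spectrum and parabolicity of 3-manifolds with scalar curvature lower bound}, arXiv:2607.06508.

\bibitem{SY} R.~Schoen, S.-T.~Yau, \emph{On the proof of the positive mass conjecture in general relativity}, Comm. Math. Phys. 65 (1979).

\bibitem{Se} J.~Serrin, \emph{Isolated singularities of solutions of quasi-linear equations}, Acta Math. 113 (1965).

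\bibitem{St} D.~Stern, \emph{Scalar curvature and harmonic maps to $S^1$}, J. Differential Geom. 122 (2022).

\bibitem{To1} P.~Tolksdorf, \emph{On the Dirichlet problem for quasilinear equations in domains with conical boundary points}, Comm. Partial Differential Equations 8 (1983).

\bibitem{To2} P.~Tolksdorf, \emph{Regularity for a more general class of quasilinear elliptic equations}, J. Differential Equations 51 (1984).

\bibitem{Tr} N.~S.~Trudinger, \emph{On Harnack type inequalities and their application to quasilinear elliptic equations}, Comm. Pure Appl. Math. 20 (1967).

\end{thebibliography}

\end{document}
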